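\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={158mm,235mm},centering]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{quest}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Cur}{\mathcal{C}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tpi}{\tilde{\pi}}
\newcommand{\tj}{\tilde{\jmath}}
\newcommand{\db}{\bar{\partial}}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[An unconditional blow-up formula]{An unconditional blow-up formula for holomorphic Koszul--Brylinski homology}
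\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the blow-up formula for holomorphic Koszul--Brylinski homology holds along every smooth centre for which the Poisson structure lifts. This removes the three hypotheses in the theorem of Chen, Chen, Yang and Yang: compactness, the $\partial\db$-lemma, and the vanishing of the transverse Poisson structure. The formula also holds with coefficients in Poisson modules, on every page of the Dolbeault--Koszul--Brylinski spectral sequence, and for weighted blow-ups of orbifolds.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Holomorphic Poisson manifolds are the semiclassical limits of noncommutative spaces, and they provide local models in generalized complex geometry. Their birational geometry goes back to Polishchuk \cite{Pol97}. This paper determines how their homology changes under a blow-up with smooth centre.

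Let $(X,\pi)$ be a holomorphic Poisson manifold of dimension $n$. The operator $\partial_\pi=[\iota_\pi,\partial]$ of Koszul \cite{Kos85} and Brylinski \cite{Bry88} defines a complex of sheaves
\[
0\longrightarrow\Omega_X^n\xrightarrow{\ \partial_\pi\ }\Omega_X^{n-1}\xrightarrow{\ \partial_\pi\ }\cdots\xrightarrow{\ \partial_\pi\ }\CO_X\longrightarrow0,
\]
with $\Omega_X^n$ in degree $0$. Its hypercohomology is the \emph{holomorphic Koszul--Brylinski homology} $H_\bullet(X,\pi)$; see \cite{Sti11}. More generally, there are groups $H_\bullet(X,\pi;M)$ for every Poisson module $M$, that is, every holomorphic vector bundle with a flat contravariant connection.

Let $\varphi:\tX\to X$ be the blow-up along a closed Poisson submanifold $Z$ of codimension $c\geq2$, with exceptional divisor $E$. The conormal spaces of $Z$ are Lie algebras. By \cite[\S8]{Pol97}, $\pi$ lifts to $\tX$ exactly when each of them has a bracket of the form $[x,y]=\lambda(x)y-\lambda(y)x$ for some linear form $\lambda$. The divisor $E$ is then Poisson exactly when they are all abelian, in which case the transverse Poisson structure is called trivial. Chen, Chen, Yang and Yang \cite[Theorem 1.1]{CCYY25} proved
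\begin{equation}\label{formula}
H_k(\tX,\tpi)\cong H_k(X,\pi)\oplus H_{k-c}(Z,\pi|_Z)^{\oplus(c-1)}
\end{equation}
under three assumptions: $X$ is compact, the transverse Poisson structure is trivial, and $Z$ satisfies the $\partial\db$-lemma. Without the third assumption they expressed the correction term as a quotient of the homology of $E$. Meng \cite{Men22} obtained relations among the homologies of $X$, $\tX$, $Z$ and $E$ without compactness. Lindberg and Pym \cite{LP24} proved a blow-up formula for the mixed Hodge structures of K\"ahler log Poisson manifolds, again for abelian conormal Lie algebras.

These assumptions exclude two phenomena. Under the $\partial\db$-lemma the dimension of the correction term in \eqref{formula} does not depend on $\pi$ at all (Remark \ref{ddbar}). For a non-trivial transverse structure $E$ is not a Poisson submanifold, so its homology is not available. This leaves the following question.

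\begin{quest}
Does \eqref{formula} hold whenever its left-hand side is defined?
\end{quest}

We show that it does, and that coefficients may be allowed.

\begin{thm}\label{main}
Let $(X,\pi)$ be a holomorphic Poisson manifold, not necessarily compact, and let $\varphi:\tX\to X$ be the blow-up along a closed complex submanifold $Z$ of codimension $c\geq2$. Suppose that $\pi$ lifts to a holomorphic Poisson structure $\tpi$ on $\tX$. Then $Z$ is a Poisson submanifold, and \eqref{formula} holds for all $k$.

More generally, let $M$ be a Poisson module on $X$ whose bracket lifts to $\varphi^*M$. Then $M|_Z$ is a Poisson module on $Z$, and
\[
H_k(\tX,\tpi;\varphi^*M)\cong H_k(X,\pi;M)\oplus H_{k-c}(Z,\pi|_Z;M|_Z)^{\oplus(c-1)}
\]
for all $k$.
\end{thm}

By Hartogs' theorem, every holomorphic Poisson structure on $\tX$ and every Poisson module structure on $\varphi^*M$ descends to $X$. Thus the theorem covers all such structures.

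The isomorphism comes from a decomposition of filtered complexes of sheaves on $X$. It therefore also applies to the Dolbeault--Koszul--Brylinski spectral sequence, which we index as
\[
E_1^{p,q}(X;M)=H^q(X,\Omega_X^p\otimes M)\Longrightarrow H_{n-p+q}(X,\pi;M).
\]

\begin{thm}\label{main2}
In the situation of Theorem \ref{main}, for every $r\geq1$ there are isomorphisms
\[
E_r^{p,q}(\tX;\varphi^*M)\cong E_r^{p,q}(X;M)\oplus\bigoplus_{i=1}^{c-1}E_r^{p-i,q-i}(Z;M|_Z)
\]
commuting with $d_r$. In particular, the spectral sequence of $\tX$ degenerates at $E_r$ if and only if those of $X$ and $Z$ do.
\end{thm}

For $r=1$ and trivial coefficients, and under the three assumptions above, the last assertion is \cite[Theorem 1.2]{CCYY25}.

Lapointe, Matviichuk, Pym and Zupancic \cite{LMPZ26} have shown that weighted blow-ups of orbifolds improve many Poisson singularities that ordinary blow-ups cannot. Our method applies to these as well.

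\begin{thm}\label{main3}
Theorems \ref{main} and \ref{main2} remain true when $X$ is a complex orbifold and $\varphi$ is a weighted blow-up, with arbitrary positive integer weights, along a closed suborbifold of codimension $c\geq2$.
\end{thm}

For Dolbeault cohomology, the summands of the blow-up formula are separated by the powers of a Chern form \cite{RYY19,RYY20,Men18,Ste18}. As noted in \cite{CCYY25}, the obstacle here is that multiplication by such a form does not commute with $\partial_\pi$. We use the Chern form of the \emph{canonical} bundle. It becomes a chain map after one subtracts the Lie derivative along a smooth version of the modular vector field of \cite{Wei97,BZ99}. This rests on the known fact that the canonical bundle is a Poisson module \cite{Pol97}, and it is analogous to the equivariant extension of Chern forms in \cite{Bot67,CL77}. With coefficients the corrected operator need not be a chain map. It does, however, generate a formal deformation of the coefficients that is natural under Poisson morphisms, and this is enough. The second ingredient is that restriction to $E$ followed by integration along the fibres of $E\to Z$ is a chain map even when $E$ is not Poisson.

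Section \ref{prelim} fixes conventions, and Section \ref{modular} constructs the modular operator and its flow. Section \ref{bundles} proves a projective bundle formula. The three theorems are proved in Section \ref{blowups}, and Section \ref{examples} contains examples.

\section{Preliminaries}\label{prelim}

Manifolds are second countable and of pure dimension. Brackets of operators are graded commutators, and a form is identified with left multiplication by it. We write $f^\star,f_\star$ for operations on forms and currents, and $f^*,f_*$ for operations on bundles and sheaves.

\subsection{Cartan calculus}
All vector fields are smooth and of type $(1,0)$. We put $\iota_{\xi\wedge\zeta}=\iota_\zeta\iota_\xi$ and $L_\xi=[\partial,\iota_\xi]$. The Lie bracket of $\xi$ and $\zeta$ is written $L_\xi\zeta$. For a bivector field $\sigma$ let $\sigma^\sharp\eta=\sigma(\eta,-)$ and $\partial_\sigma=[\iota_\sigma,\partial]$. Then $[\iota_\sigma,\eta]=\iota_{\sigma^\sharp\eta}$ for every $(1,0)$-form $\eta$. Together with the Cartan identities this gives, for a smooth function $g$,
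\begin{equation}\label{cartan}
[\partial_\sigma,g]=\iota_{\sigma^\sharp\partial g},\qquad
[\partial_\sigma,\partial g]=-L_{\sigma^\sharp\partial g},\qquad
[L_\xi,\iota_\zeta]=\iota_{L_\xi\zeta},\qquad
[L_\xi,\partial_\sigma]=\partial_{L_\xi\sigma}.
\end{equation}

On a holomorphic Poisson manifold $(X,\pi)$, the Hamiltonian field of a smooth function $g$ is $v_g=\pi^\sharp\partial g=\{g,-\}$. A holomorphic map $f:Y\to X$ is a Poisson morphism if $\pi_Y$ is $f$-related to $\pi_X$. In that case $v_{f^\star g}$ is $f$-related to $v_g$, and $\partial_{\pi_Y}f^\star=f^\star\partial_{\pi_X}$.

\subsection{Poisson modules}
A \emph{Poisson module} is a holomorphic vector bundle $M$ with a $\C$-bilinear bracket $\CO_X\times M\to M$ that is a Lie algebra action and satisfies the Leibniz rule in both arguments. In a holomorphic frame,
\[
\{g,m\}=v_g(m)+w(g)\,m,
\]
where $w=(w_{kl})$ is a matrix of holomorphic vector fields. The Jacobi identity reads
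\begin{equation}\label{flat}
L_{w_{kl}}\pi=\sum_m w_{km}\wedge w_{ml}.
\end{equation}
Let $\iota_w$ be the matrix $(\iota_{w_{kl}})$. By \eqref{cartan} and \eqref{flat}, the operator $\partial_\pi-\iota_w$ on $M$-valued forms is independent of the frame and has square zero. It anticommutes with $\db$. Trivial coefficients correspond to $M=\CO_X$ and $w=0$.

Let $f:Y\to X$ be a Poisson morphism. A Poisson module structure on $f^*M$ is a \emph{lift} of that on $M$ if $\{f^\star g,f^\star m\}=f^\star\{g,m\}$ for all $g$ and $m$. Equivalently, in frames pulled back from $X$, the entries of $w_Y$ are $f$-related to those of $w_X$.

\subsection{Koszul--Brylinski homology}
Let $\K_X(M)$ be the complex formed by the sheaves $\A_X^{p,q}(M)$ of smooth $M$-valued forms, placed in total degree $q-p$, with differential
\begin{equation}\label{Dhol}
D=\db+\partial_\pi-\iota_w.
\end{equation}
It is a fine resolution of the corresponding complex of holomorphic forms, so that
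\[
H_k(X,\pi;M)=H^{k-n}\,\Gamma(X,\K_X(M)),\qquad n=\dim X.
\]
The finite filtration $F_p=\bigoplus_{p'\leq p}\A_X^{p',\bullet}(M)$ has the Dolbeault complexes as its graded pieces. It defines the spectral sequence of the introduction, with $d_r:E_r^{p,q}\to E_r^{p-r,q-r+1}$.

We write $\K_X(M)\langle i\rangle$ for the same complex with $\A_X^{p-i,q-i}(M)$ placed in bidegree $(p,q)$. This shifts the filtration and leaves the total degree unchanged. Using currents instead of smooth forms gives a filtered complex $\Cur_X(M)$.

A \emph{filtered quasi-isomorphism} is a filtered chain map that induces quasi-isomorphisms of complexes of sheaves on all graded pieces. By the Dolbeault lemma for currents, $\K_X(M)\hookrightarrow\Cur_X(M)$ is one. All graded pieces below are bounded complexes of fine sheaves. On global sections, a filtered quasi-isomorphism therefore induces isomorphisms on $E_1$, hence on all later pages and on cohomology.

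\section{The modular operator and its flow}\label{modular}

In this section $(X,\pi)$ is any holomorphic Poisson manifold. We shall deform the holomorphic structure of the coefficients, so we work in smooth frames.

\begin{defn}
A \emph{Koszul--Brylinski operator} on a smooth complex vector bundle $M$ is an operator $D$ on $M$-valued forms such that $D^2=0$ and, in local frames,
\begin{equation}\label{Dsmooth}
D=\db+\partial_\pi+\gamma-\iota_w,
\end{equation}
where $\gamma$ is a matrix of $(0,1)$-forms and $w$ is a matrix of vector fields.

For a Poisson morphism $f:Y\to X$, such operators $D_Y$ on $f^*M$ and $D_X$ on $M$ are \emph{$f$-related} if, in pulled back frames, $\gamma_Y=f^\star\gamma_X$ and $w_Y$ is entrywise $f$-related to $w_X$.
\end{defn}

By \eqref{cartan}, these conditions are independent of the frame. Poisson modules and their lifts give examples, through \eqref{Dhol}.

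\subsection{The modular operator}
Fix a Hermitian metric on the canonical bundle $K_X$ and a connection on $M$. In holomorphic coordinates $x^1,\dots,x^n$ put
\[
\omega=dx^1\wedge\dots\wedge dx^n,\qquad \theta=\partial\log|\omega|^2,\qquad h_X=\db\theta.
\]
The closed $(1,1)$-form $h_X$ is globally defined, and it is a non-zero constant multiple of the first Chern form of $K_X$.

Write $\partial_i$ both for $\partial/\partial x^i$ and for the operator that applies it to the coefficients of a tensor. Put $\pi^{ij}=\{x^i,x^j\}$, $v_i=v_{x^i}=\sum_j\pi^{ij}\partial_j$ and $w^i=w(x^i)$. Let $A=\sum_iA_i\,dx^i$ be the $(1,0)$-part of the connection matrix. The \emph{modular vector field} of $\omega$ is defined by $\nu(g)=\dv_\omega v_g$. It satisfies
\begin{equation}\label{nu}
\nu=-\sum_{i,j}(\partial_i\pi^{ij})\partial_j=\sum_iL_{v_i}\partial_i,\qquad L_\nu\pi=0;
\end{equation}
the last identity follows by taking the divergence of $v_{\{f,g\}}=L_{v_f}v_g$.

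For a Koszul--Brylinski operator $D$, define the \emph{modular operator} locally by
\begin{equation}\label{Theta}
\Theta(D)=[D,\theta]-\sum_i\bigl[\partial_i+A_i,[D,dx^i]\bigr].
\end{equation}

\begin{lem}\label{global}
The operator $\Theta(D)$ is globally defined, and $\Theta(D)-h_X$ has bidegree $(0,0)$.
\end{lem}

\begin{proof}
For fixed coordinates, \eqref{Theta} is independent of the frame, because $\partial_i+A_i$ is a covariant derivative. By \eqref{cartan},
\[
[D,\theta]=h_X-L_{\pi^\sharp\theta}-\theta(w),\qquad [D,dx^i]=-L_{v_i}-w^i.
\]
Using \eqref{nu} and $\partial_\pi A=-\sum_iv_i(A_i)$, we find
\begin{equation}\label{Theta2}
\Theta(D)=h_X-L_{\nu+\pi^\sharp\theta}+\bigl(\dv_\omega w-\theta(w)\bigr)+b,
\qquad b=\partial_\pi A+\sum_i[A_i,w^i].
\end{equation}
Now fix the frame. The matrix function $b$ is independent of the coordinates. If $\omega$ is replaced by $e^g\omega$ with $g$ holomorphic, then $\theta$, $\nu$ and $\dv_\omega w$ change by $\partial g$, $-v_g$ and $w(g)$ respectively. So each of the four terms in \eqref{Theta2} is independent of the coordinates. The last three have bidegree $(0,0)$.
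\end{proof}

The next lemma is the main computation. It shows that the failure of $\Theta(D)$ to commute with $D$ involves neither the metric on $K_X$ nor the modular vector field.

\begin{lem}\label{defect}
We have $[D,\Theta(D)]=\gamma'-\iota_{w'}$, where
\begin{equation}\label{prime}
\gamma'=\db b+[\gamma,b]+\sum_i[w^i,\partial_i\gamma],\qquad
w'=-v_b+[w,b]+\sum_i[w^i,\partial_iw].
\end{equation}
The brackets in \eqref{prime} are commutators of matrices, and $v_b$ is taken entrywise.
\end{lem}

\begin{proof}
Put $C_i=-[D,dx^i]=L_{v_i}+w^i$, so that $\Theta(D)=[D,\theta]+\sum_i[\partial_i,C_i]+b$. Since $D^2=0$, the operator $D$ commutes with $[D,\theta]$ and with $C_i$. Therefore
\[
[D,\Theta(D)]=[D,b]+\sum_i\bigl[C_i,[\partial_i,D]\bigr].
\]
By \eqref{cartan}, $[D,b]=\db b+[\gamma,b]+\iota_{v_b}-\iota_{[w,b]}$. With $\sigma_i=L_{\partial_i}\pi$, the remaining sum is
\[
\sum_i\bigl[L_{v_i}+w^i,\ \partial_{\sigma_i}+\partial_i\gamma-\iota_{\partial_iw}\bigr].
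\]
We examine its six terms. First, $L_{v_i}\pi=0$ and \eqref{nu} give $\sum_iL_{v_i}\sigma_i=L_\nu\pi=0$, so $\sum_i[L_{v_i},\partial_{\sigma_i}]=0$. Second, by skew-symmetry,
\[
\sum_i[L_{v_i},\partial_i\gamma]=\sum_{i,j}\pi^{ij}\partial_j\partial_i\gamma=0.
\]
Next, \eqref{cartan} gives $\sum_i\bigl([w^i,\partial_{\sigma_i}]-[L_{v_i},\iota_{\partial_iw}]\bigr)=-\iota_\zeta$, where $\zeta=\sum_i\bigl(\sigma_i^\sharp\partial w^i+L_{v_i}(\partial_iw)\bigr)$ has components
\[
\zeta^k=\sum_{i,j}\bigl(\partial_jw^i\,\partial_i\pi^{jk}+\pi^{ij}\partial_j\partial_iw^k-\partial_iw^j\,\partial_j\pi^{ik}\bigr).
\]
The middle term sums to zero, and the outer terms cancel on exchanging $i$ and $j$. The two terms that remain are $\sum_i[w^i,\partial_i\gamma]$ and $-\sum_i[w^i,\iota_{\partial_iw}]$, which gives \eqref{prime}.
\end{proof}

\begin{lem}\label{natural}
Let $f:Y\to X$ be a Poisson morphism and let $D_Y$, $D_X$ be $f$-related. Give $f^*M$ the pulled back connection, and give $K_Y$ and $K_X$ arbitrary metrics. Then $b_Y=f^\star b_X$, $\gamma'_Y=f^\star\gamma'_X$, and $w'_Y$ is $f$-related to $w'_X$.
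\end{lem}

\begin{proof}
The sums over $i$ in \eqref{Theta2} and \eqref{prime} have the entries
\begin{equation}\label{entries}
\begin{aligned}
\textstyle\sum_i[A_i,w^i]_{kl}&=\textstyle\sum_m\bigl(A_{km}(w_{ml})-A_{ml}(w_{km})\bigr),\\
\textstyle\sum_i[w^i,\partial_i\gamma]_{kl}&=\textstyle\sum_m\bigl(L_{w_{km}}\gamma_{ml}-L_{w_{ml}}\gamma_{km}\bigr),\\
\textstyle\sum_i[w^i,\partial_iw]_{kl}&=\textstyle\sum_mL_{w_{km}}w_{ml}.
\end{aligned}
\end{equation}
Contractions, Lie derivatives, Lie brackets, $\db$, $\partial_\pi$ and the formation of Hamiltonian fields are all compatible with $f$.
\end{proof}

\subsection{The modular flow}
Let $s$ be a formal variable, and let a dot denote $d/ds$.

\begin{prop}\label{flow}
Let $D$ be a Koszul--Brylinski operator on $M$. The metric and the connection determine a formal family of Koszul--Brylinski operators
\[
D_s=\db+\partial_\pi+\gamma_s-\iota_{w_s},\qquad D_0=D,
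\]
and a formal series $U_s=1+O(s)$ of differential operators of total degree $0$, with the following properties.
\begin{itemize}
\item[(i)] $\dot\gamma_s=\gamma_s'$ and $\dot w_s=w_s'$, where the right-hand sides are given by \eqref{prime} for $D_s$.
\item[(ii)] $DU_s=U_sD_s$.
\item[(iii)] The coefficient of $s^j$ in $U_s^{\pm1}$ maps $F_p$ into $F_{p+j}$, and it induces multiplication by $(\pm h_X)^j/j!$ on graded pieces.
\item[(iv)] In the situation of Lemma \ref{natural}, $D_{Y,s}$ and $D_{X,s}$ are $f$-related in every order in $s$.
\end{itemize}
\end{prop}

\begin{proof}
We solve $\dot D_s=[D_s,\Theta(D_s)]$ order by order. Suppose that $D_s$ has been found modulo $s^{N+1}$, that it has the form \eqref{Dsmooth} and square zero modulo $s^{N+1}$, and that it solves the equation modulo $s^N$. For $N=0$ we take $D$.

Then $D_s$ is a Koszul--Brylinski operator on $M\otimes\C[s]/(s^{N+1})$. By Lemmas \ref{global} and \ref{defect} applied to this bundle, $[D_s,\Theta(D_s)]$ is globally defined and equals $\gamma_s'-\iota_{w_s'}$ modulo $s^{N+1}$. The equation now determines the coefficient of $s^{N+1}$ in $D_s$, and the form \eqref{Dsmooth} is preserved. Moreover,
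\[
\frac{d}{ds}D_s^2=[D_s,\dot D_s]\equiv\bigl[D_s,[D_s,\Theta(D_s)]\bigr]=[D_s^2,\Theta(D_s)]\equiv0\pmod{s^{N+1}}.
\]
Hence $D_s^2\equiv0$ modulo $s^{N+2}$. This constructs $D_s$ and proves (i). The same induction, with Lemma \ref{natural}, proves (iv).

Define $U_s$ by $\dot U_s=U_s\Theta(D_s)$ and $U_0=1$. Then
\[
\frac{d}{ds}\bigl(U_sD_sU_s^{-1}\bigr)=U_s\bigl(\dot D_s-[D_s,\Theta(D_s)]\bigr)U_s^{-1}=0,
\]
which gives (ii). By Lemma \ref{global}, all coefficients of $\Theta(D_s)-h_X$ preserve bidegrees. So (iii) follows by induction on $j$ from the equation for $U_s$ and from $\frac{d}{ds}U_s^{-1}=-\Theta(D_s)U_s^{-1}$.
\end{proof}

\begin{rem}
For trivial coefficients we may take $\gamma=w=A=0$. Then $\Theta=h_X-L_{\nu+\pi^\sharp\theta}$ commutes with $\db+\partial_\pi$, so $D_s=D$ and $U_s=e^{s\Theta}$. This case suffices for \eqref{formula}.
\end{rem}

\section{Splitting for Poisson projective bundles}\label{bundles}

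The first application of the modular flow removes the compactness and $\partial\db$-hypotheses from \cite[Theorem 4.1]{CCYY25}. Throughout this section $\rho:P\to Z$ is a holomorphic fibre bundle with fibre $\PP^{c-1}$, where $c\geq2$.

\begin{thm}\label{projective}
Suppose that $\rho:(P,\pi_P)\to(Z,\pi_Z)$ is a Poisson morphism. Let $M$ be a Poisson module on $Z$, with a lift of its bracket to $\rho^*M$. Then there is a filtered quasi-isomorphism
\[
\rho_*\K_P(\rho^*M)\longrightarrow\bigoplus_{i=0}^{c-1}\K_Z(M)\langle i\rangle.
\]
In particular, $H_k(P,\pi_P;\rho^*M)\cong H_{k+1-c}(Z,\pi_Z;M)^{\oplus c}$ for all $k$.
\end{thm}

We need two facts that involve no Poisson structure. Let $\rho_\star$ be integration along the fibres. It has bidegree $(1-c,1-c)$, commutes with $\partial$ and $\db$, and satisfies $\rho_\star(\rho^\star\alpha\wedge\beta)=\alpha\wedge\rho_\star\beta$.

\begin{lem}\label{contract}
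Let $\beta$ be a form on $P$. Let $\Xi$ be a polyvector field, defined near the support of $\beta$, that is $\rho$-related to a polyvector field $\Xi_Z$ on $Z$. Then $\rho_\star\iota_\Xi\beta=\iota_{\Xi_Z}\rho_\star\beta$. In particular, $\rho_\star\iota_\xi\beta=0$ for a vertical vector field $\xi$.
\end{lem}

\begin{proof}
In a local trivialization of $\rho$, the field $\Xi$ is the sum of $\Xi_Z$ and of terms containing a vertical factor. Contraction with $\Xi_Z$ commutes with integration over the fibre. Contraction with any other term gives a form with no component of top vertical degree, and its integral is zero.
\end{proof}

\begin{lem}\label{direct}
Let $\kappa$ be a closed $(1,1)$-form on $P$ that is not exact on any fibre. For $0\leq q\leq c-1$, the map $\beta\mapsto\rho_\star(\kappa^{c-1-q}\wedge\beta)$ induces an isomorphism $R^q\rho_*\Omega_P^p\to\Omega_Z^{p-q}$. For $q\geq c$ we have $R^q\rho_*\Omega_P^p=0$.
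\end{lem}

\begin{proof}
We may assume that $Z$ is a polydisc and $P=Z\times\PP^{c-1}$. Let $\omega_{FS}$ be the Fubini--Study form. By the K\"unneth formula, $R^q\rho_*\Omega_P^p$ vanishes for $q\geq c$, and for $q<c$ the map $\alpha\mapsto\rho^\star\alpha\wedge\omega_{FS}^q$ identifies it with $\Omega_Z^{p-q}$. The map in the statement sends $\rho^\star\alpha\wedge\omega_{FS}^q$ to $\alpha$ times the non-zero constant $\int_{\PP^{c-1}}\kappa^{c-1-q}\wedge\omega_{FS}^q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{projective}]
Choose metrics on $K_P$ and $K_Z$ and a connection on $M$, and pull the connection back to $P$. By Proposition \ref{flow}(iv) and Lemma \ref{contract}, we have $\rho_\star D_{P,s}=D_{Z,s}\rho_\star$. By Proposition \ref{flow}(ii), every coefficient of
\[
\sum_{j\geq0}s^j\Psi_j=U_{Z,s}\circ\rho_\star\circ U_{P,s}^{-1}
\]
therefore satisfies $D_Z\Psi_j=\Psi_jD_P$. By Proposition \ref{flow}(iii), $\Psi_j$ is a filtered map to $\K_Z(M)\langle c-1-j\rangle$, and on graded pieces it induces
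\[
\beta\longmapsto\frac1{j!}\,\rho_\star(\kappa^j\wedge\beta),\qquad\kappa=\rho^\star h_Z-h_P.
\]
The bundle $K_P$ restricts to $\CO(-c)$ on each fibre, so $\kappa$ is not exact there.

Consider $(\Psi_{c-1},\dots,\Psi_0)$ on the $p$-th graded pieces, and trivialize $M$ holomorphically. In Dolbeault degree $q$ the source has cohomology sheaf $R^q\rho_*\Omega_P^p\otimes M$. In the target only the summand $i=q$ contributes, and it contributes $\Omega_Z^{p-q}\otimes M$. The induced map is an isomorphism by Lemma \ref{direct}.
\end{proof}

\section{Splitting for Poisson blow-ups}\label{blowups}

We now assume the hypotheses of Theorem \ref{main}. Let $\jmath:Z\hookrightarrow X$ and $\tj:E\hookrightarrow\tX$ be the inclusions, and let $\rho:E\to Z$ be the projection. Thus $\rho$ is a $\PP^{c-1}$-bundle and $\varphi\tj=\jmath\rho$.

\subsection{Integration over the exceptional divisor}
The divisor $E$ need not be a Poisson submanifold. The following weaker properties always hold.

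\begin{lem}\label{tangent}
Let $V\subset X$ be open.
\begin{itemize}
\item[(i)] Every holomorphic vector field on $\varphi^{-1}(V)$ is tangent to $E$. So is $v_{\varphi^\star g}$, for every smooth function $g$ on $V$.
\item[(ii)] $Z$ is a Poisson submanifold, and the bracket of $M$ restricts to $M|_Z$.
\item[(iii)] If $u$ is a local holomorphic equation of $E$, then $v_u|_E$ is tangent to the fibres of $\rho$.
\end{itemize}
\end{lem}

\begin{proof}
Along a fibre of $\rho$, the component of a holomorphic vector field normal to $E$ is a section of $\CO_{\PP^{c-1}}(-1)$, so it vanishes. In coordinates on $X$ we have $v_{\varphi^\star g}=\sum_i\varphi^\star(\partial_ig)\,v_{\varphi^\star x^i}$. This proves (i).

The holomorphic Hamiltonian fields on $X$, and the entries of $w$ in a holomorphic frame, have holomorphic lifts to $\tX$. The lifts are tangent to $E$ and $\rho$ is surjective, so these fields are tangent to $Z$. Hence $\pi$, $w$ and the identity \eqref{flat} restrict to $Z$, which proves (ii).

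Finally, $v_u(u)=0$, and $v_u(\varphi^\star g)=-v_{\varphi^\star g}(u)$ vanishes on $E$ by (i). This proves (iii).
\end{proof}

Choose metrics on $K_X$, $K_{\tX}$ and $K_Z$. Choose a connection on $M$, and pull it back to $\tX$ and to $Z$. Proposition \ref{flow} then applies on each of these three manifolds. Define
\[
R=\rho_\star\tj^\star:\ \varphi_*\K_{\tX}(\varphi^*M)\longrightarrow\jmath_*\K_Z(M|_Z).
\]

\begin{lem}\label{Rchain}
We have $RD_{\tX,s}=D_{Z,s}R$.
\end{lem}

\begin{proof}
The map $R$ commutes with $\partial$ and $\db$. We next show that $R\iota_{\tpi}=\iota_{\pi|_Z}R$. By a partition of unity it suffices to consider a form $\beta$ supported in a chart with coordinates $(u,y^2,\dots,y^n)$ in which $E=\{u=0\}$. Write
\[
\tpi=\frac{\partial}{\partial u}\wedge v_u+\sigma,
\]
where $\sigma$ involves only the fields $\partial/\partial y^k$. Then
\[
\tj^\star\iota_{\tpi}\beta=\iota_{v_u|_E}\,\tj^\star\iota_{\partial/\partial u}\beta+\iota_{\sigma|_E}\,\tj^\star\beta.
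\]
The first term is annihilated by $\rho_\star$, by Lemmas \ref{tangent}(iii) and \ref{contract}. Along $E$ we have $d\varphi(v_u)=0$, and so $d\varphi(\sigma)=d\varphi(\tpi)=\pi$. Thus $\sigma|_E$ is $\rho$-related to $\pi|_Z$, and by Lemma \ref{contract} the second term integrates to $\iota_{\pi|_Z}R\beta$. It follows that $R\partial_{\tpi}=\partial_{\pi|_Z}R$.

It remains to treat the terms $\gamma_s$ and $\iota_{w_s}$. We use frames obtained from a local holomorphic frame of $M$. Proposition \ref{flow}(iv), applied to $\varphi$ and to $\jmath$, gives $\tj^\star\gamma_{\tX,s}=\rho^\star\gamma_{Z,s}$. Hence $R\gamma_{\tX,s}=\gamma_{Z,s}R$.

We claim that all coefficients of $w_{\tX,s}$ are tangent to $E$. For $s=0$ this is Lemma \ref{tangent}(i). By \eqref{prime} and \eqref{entries}, the entries of $\dot w_{\tX,s}$ are sums of multiples of entries of $w_{\tX,s}$, of Lie brackets of such entries, and of Hamiltonian fields of the entries of $b_{\tX,s}=\varphi^\star b_{X,s}$. The claim follows by induction on the order in $s$, using Lemma \ref{tangent}(i) again.

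Now $w_{\tX,s}$ is $\varphi$-related to $w_{X,s}$, and $w_{Z,s}$ is $\jmath$-related to $w_{X,s}$. Since $d\jmath$ is injective, $w_{\tX,s}|_E$ is $\rho$-related to $w_{Z,s}$. Lemma \ref{contract} gives $R\iota_{w_{\tX,s}}=\iota_{w_{Z,s}}R$.
\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{main2}}
We use the known description of the direct images of holomorphic forms: pull-back induces isomorphisms
\begin{equation}\label{gros}
\varphi^\star:\Omega_X^p\xrightarrow{\ \sim\ }\varphi_*\Omega_{\tX}^p,\qquad
\tj^\star:R^q\varphi_*\Omega_{\tX}^p\xrightarrow{\ \sim\ }\jmath_*R^q\rho_*\Omega_E^p\quad(q\geq1).
\end{equation}
This goes back to Gros \cite{Gro85}; for complex manifolds see \cite[Lemma 4.1]{RYY20}. Compactness plays no role in \eqref{gros}, because the statement is local on $X$, and locally $Z\subset X$ is a linear subspace of $\PP^n$.

Define operators $\Phi_j$ by
\[
\sum_{j\geq0}s^j\Phi_j=U_{Z,s}\circ R\circ U_{\tX,s}^{-1},
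\]
and let $\varphi_\star$ be the push-forward of forms as currents.

\begin{thm}\label{sheaf}
The map
\[
\Phi=(\varphi_\star,\Phi_{c-2},\dots,\Phi_0):\ \varphi_*\K_{\tX}(\varphi^*M)\longrightarrow\Cur_X(M)\oplus\bigoplus_{i=1}^{c-1}\jmath_*\K_Z(M|_Z)\langle i\rangle
\]
is a filtered quasi-isomorphism.
\end{thm}

\begin{proof}
The map $\varphi_\star$ preserves bidegrees and commutes with $\partial$ and $\db$. For a smooth form $\beta$, the current $\varphi_\star\beta$ is the locally integrable form that equals $(\varphi^{-1})^\star\beta$ on $X\setminus Z$. Hence $\varphi_\star$ also intertwines $\iota_{\tpi}$ with $\iota_\pi$ and $\iota_{w_{\tX}}$ with $\iota_{w_X}$. So it is a filtered chain map.

By Lemma \ref{Rchain} and Proposition \ref{flow}(ii),
\[
D_ZU_{Z,s}RU_{\tX,s}^{-1}=U_{Z,s}D_{Z,s}RU_{\tX,s}^{-1}=U_{Z,s}RD_{\tX,s}U_{\tX,s}^{-1}=U_{Z,s}RU_{\tX,s}^{-1}D_{\tX}.
\]
Thus each $\Phi_j$ is a chain map for the undeformed differentials. By Proposition \ref{flow}(iii), $\Phi_{c-1-i}$ is a filtered map to $\jmath_*\K_Z(M|_Z)\langle i\rangle$. On graded pieces it induces $1/(c-1-i)!$ times the map
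\begin{equation}\label{leading}
\beta\longmapsto\rho_\star\bigl(\kappa^{c-1-i}\wedge\tj^\star\beta\bigr),\qquad\kappa=\rho^\star h_Z-\tj^\star h_{\tX}.
\end{equation}
The bundle $K_{\tX}\cong\varphi^*K_X\otimes\CO((c-1)E)$ restricts to $\CO(1-c)$ on the fibres of $\rho$. Since $c\geq2$, the form $\kappa$ is not exact on any fibre.

We compare the cohomology sheaves of the $p$-th graded pieces. The question is local on $X$, so we may trivialize $M$ holomorphically and omit it. In Dolbeault degree $q$ the source gives $R^q\varphi_*\Omega^p_{\tX}$. The target gives $\Omega_X^p$ for $q=0$, it gives $\jmath_*\Omega_Z^{p-q}$ for $1\leq q\leq c-1$, and it gives zero for $q\geq c$. We therefore need the following three facts:
\begin{itemize}
\item[(a)] $\varphi_\star:\varphi_*\Omega_{\tX}^p\to\Omega_X^p$ is an isomorphism;
\item[(b)] for $1\leq i\leq c-1$, the map \eqref{leading} induces an isomorphism $R^i\varphi_*\Omega_{\tX}^p\to\jmath_*\Omega_Z^{p-i}$;
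\item[(c)] $R^q\varphi_*\Omega_{\tX}^p=0$ for $q\geq c$.
\end{itemize}
Fact (a) follows from \eqref{gros} and $\varphi_\star\varphi^\star=\mathrm{id}$. Facts (b) and (c) follow from \eqref{gros} and Lemma \ref{direct}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{main2}]
The assertions about $Z$ and $M|_Z$ are Lemma \ref{tangent}(ii). Take global sections in Theorem \ref{sheaf}, and use the filtered quasi-isomorphism $\K_X(M)\hookrightarrow\Cur_X(M)$. The resulting isomorphisms of spectral sequences, from $E_1$ on, are those of Theorem \ref{main2}. In total degree $k-n$, each summand $\K_Z(M|_Z)\langle i\rangle$ has cohomology $H_{k-c}(Z,\pi|_Z;M|_Z)$, because $\dim Z=n-c$. This gives Theorem \ref{main}.
\end{proof}

\subsection{Weighted blow-ups}
Let $a_1,\dots,a_c$ be positive integers. Let $\C^*$ act on $\C^{n-c}\times(\C^c\setminus0)\times\C$ by
\[
\lambda\cdot(z,\xi,u)=(z,\lambda^{a_1}\xi_1,\dots,\lambda^{a_c}\xi_c,\lambda^{-1}u).
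\]
The quotient orbifold maps to $\C^{n-c}\times\C^c$ by
\begin{equation}\label{model}
[z,\xi,u]\longmapsto(z,x),\qquad x_i=u^{a_i}\xi_i.
\end{equation}
The centre is $Z=\{x=0\}$. The exceptional divisor $E=\{u=0\}$ is the product of $Z$ with the weighted projective orbifold $\PP(a_1,\dots,a_c)$.

A \emph{weighted blow-up} of a manifold $X$ along $Z$ is a holomorphic map from an orbifold that is an isomorphism over $X\setminus Z$ and has the form \eqref{model} over a neighbourhood of each point of $Z$. If $X$ is an orbifold, we require this after base change to each orbifold chart. This includes the weighted blow-ups of \cite{LMPZ26} in codimension at least two. Forms, currents, bundles and Poisson structures on an orbifold are given by compatible equivariant objects in its charts, and the homology is defined by the complex of Section \ref{prelim}. Twisted sectors are not included.

\begin{proof}[Proof of Theorem \ref{main3}]
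Suppose first that $X$ is a manifold. The constructions of Section \ref{modular} commute with changes of chart, so they apply to the orbifold $\tX$. The map $\rho$ is locally trivial, so the proof of Lemma \ref{contract} applies to it. A holomorphic section of the normal bundle of $E$ along a fibre is a holomorphic function of weight $-1$ on $\C^c\setminus0$. It extends to $\C^c$ by Hartogs' theorem, and so it is zero. With this observation the proofs of Lemmas \ref{tangent} and \ref{Rchain} are unchanged. Hence $\Phi$ is again a filtered chain map, with leading terms $\varphi_\star$ and \eqref{leading}. It remains to prove the facts (a), (b) and (c) above.

These are local on $X$, so we work in the model \eqref{model}. Let $g:X'\to X$ be the finite map given by $x_i=y_i^{a_i}$. It is the quotient by the group $G=\prod_i\mu_{a_i}$, where $\mu_a$ denotes the $a$-th roots of unity. Let $\varphi':\tX'\to X'$ be the ordinary blow-up along $\{y=0\}\cong Z$, written as in \eqref{model} with $y_i=u\eta_i$, and let $\rho':E'\to Z$ be its exceptional divisor. The formulas $\xi_i=\eta_i^{a_i}$ define a finite map $\tilde g:\tX'\to\tX$ over $g$.

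Expansion in power series shows that the $G$-invariant holomorphic forms in $(z,y)$ are exactly the pull-backs of holomorphic forms in $(z,x)$. The same holds for $(z,\eta,u)$ and $(z,\xi,u)$. Passing to $\C^*$-basic forms, we obtain $\Omega_{\tX}^p=(\tilde g_*\Omega^p_{\tX'})^G$ on the underlying space of $\tX$. Finite direct images and $G$-invariants are exact functors, so pull-back by $\tilde g$ gives
\begin{equation}\label{invariants}
R^q\varphi_*\Omega_{\tX}^p\cong\bigl(g_*R^q\varphi'_*\Omega_{\tX'}^p\bigr)^G.
\end{equation}
Thus (a) and (c) follow from the case of $\varphi'$.

The Jacobian of \eqref{model} vanishes exactly along $E$, to order $e=\sum_ia_i-1\geq1$. Hence $\tilde g^*K_{\tX}\cong\CO(eE')$, and $\kappa'=\tilde g^\star\kappa$ is not exact on any fibre of $\rho'$. By \eqref{gros} and Lemma \ref{direct}, the map $\beta'\mapsto\rho'_\star\bigl((\kappa')^{c-1-i}\wedge\beta'|_{E'}\bigr)$ identifies $R^i\varphi'_*\Omega^p_{\tX'}$ with $\Omega_Z^{p-i}$ for $1\leq i\leq c-1$. This map is $G$-invariant, so $G$ acts trivially on that sheaf. For $\beta'=\tilde g^\star\beta$ the map is a positive constant multiple of \eqref{leading}, since $\tilde g$ restricts to a finite surjection on each fibre. Now (b) follows from \eqref{invariants}.

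Finally, let $X$ be an orbifold. The metrics and the connection can be chosen globally by partitions of unity. Over each chart of $X$, the case just treated gives a filtered quasi-isomorphism $\Phi$ that depends only on these choices. It is therefore equivariant for the finite group of the chart and compatible with changes of chart. Taking invariants is exact, so Theorem \ref{sheaf} holds on $X$. Theorems \ref{main} and \ref{main2} follow from it as before.
\end{proof}

\section{Examples}\label{examples}

In this section the coefficients are trivial. We first explain why the $\partial\db$-lemma hides the Poisson structure of the centre.

\begin{rem}\label{ddbar}
Let $Z$ be compact and satisfy the $\partial\db$-lemma. As in \cite{DGMS75}, the inclusion of $\ker\partial$ into the space of all smooth forms and the projection $\ker\partial\to\ker\partial/\operatorname{im}\partial$ induce isomorphisms on $\db$-cohomology. Both maps commute with $\partial_\pi$, and both $\db$ and $\partial_\pi$ vanish on $\ker\partial/\operatorname{im}\partial$. So the spectral sequence of $Z$ degenerates at $E_1$, and $\dim H_k(Z,\pi|_Z)=\dim H_k(Z,0)$.
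\end{rem}

\subsection{Symplectic centres}
Suppose that $\pi|_Z$ is non-degenerate. The symplectic star operator of \cite{Bry88} identifies the Koszul--Brylinski complex of $Z$, up to signs, with its holomorphic de Rham complex. Whenever $\pi$ lifts, Theorem \ref{main} therefore gives
\begin{equation}\label{leaf}
H_k(\tX,\tpi)\cong H_k(X,\pi)\oplus H^{k-c}(Z;\C)^{\oplus(c-1)}.
\end{equation}
Here the correction term is topological, and $Z$ may be non-compact or non-K\"ahler.

\subsection{A non-abelian example over the Iwasawa manifold}
Let $Z$ be the product of the Iwasawa threefold with an elliptic curve. It has a holomorphic coframe $\alpha_1,\dots,\alpha_4$, with $\alpha_4$ coming from the curve, such that
\[
d\alpha_1=d\alpha_2=d\alpha_4=0,\qquad d\alpha_3=-\alpha_1\wedge\alpha_2.
\]
The form $\alpha_1\wedge\alpha_3+\alpha_2\wedge\alpha_4$ is holomorphic symplectic. Let $\pi_Z$ be its inverse, and let $\tau$ be a non-zero translation field on the elliptic curve. On $X=Z\times\PP^c$, with affine coordinates $x_1,\dots,x_c$, put
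\[
\pi=\pi_Z+\Bigl(\frac{\partial}{\partial x_1}+\tau\Bigr)\wedge\epsilon,\qquad\epsilon=\sum_{i=2}^cx_i\frac{\partial}{\partial x_i}.
\]
The two vector fields in the wedge product commute and preserve $\pi_Z$, so $\pi$ is Poisson.

We blow up $Z\times\{0\}$. The tensors $\pi_Z$, $\tau$ and $\epsilon$ lift. So does $\partial/\partial x_1\wedge\epsilon$: it equals the wedge product of $\partial/\partial x_1$, whose lift has a simple pole along $E$, with the Euler field, whose lift vanishes along $E$. Since $\{x_1,x_i\}=x_i$ for $i\geq2$, the transverse Poisson structure is non-trivial.

We have $b_1(Z)=6$, while $h^{3,0}(Z)+h^{4,1}(Z)=4+3=7$. By \eqref{leaf},
\[
H_{c+1}(\tX,\tpi)\cong H_{c+1}(X,\pi)\oplus\C^{6(c-1)}.
\]
For the zero Poisson structure the same blow-up adds $\C^{7(c-1)}$ in this degree. Thus in this compact example $E$ is not a Poisson submanifold, $Z$ does not satisfy the $\partial\db$-lemma, and the correction term depends on $\pi$.

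\end{document}
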